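# On Compact Perturbations of Analytic Fréchet Sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lempert proved a finiteness theorem for compact perturbations of holomorphic Banach bundles, and proposed that it extends to sheaves. We obtain this extension, with a stronger conclusion and over arbitrary compact complex spaces, together with a relative version that contains Grauert's direct image theorem. We also prove a Riemann–Roch formula for compact perturbations of Banach bundles, and show that for Hilbert bundles Lempert's sufficient condition is necessary.

## Introduction

The cohomology of coherent analytic sheaves is governed by two theorems. By Cartan and Serre [CS] it is finite dimensional over compact spaces, and by Grauert [Gr] proper direct images are coherent. Neither theorem survives the passage to bundles of infinite rank, as the trivial Hilbert bundle shows. Some finiteness remains if the transition functions differ from the identity by compact operators. This goes back to Gohberg [Go] on the Riemann sphere and to Leiterer [Li2] on general compact manifolds.

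The most general result of this kind known to us is Lempert's. In [Lm1] a holomorphic Banach bundle $F$ over a compact manifold $M$ is called a compact perturbation of another, $E$, if there are an open cover of $M$ and fiberwise Fredholm homomorphisms $\varphi_U:E|U\to F|U$ whose differences are fiberwise compact. Theorem 1.2 there says that $\dim H^q(M,F)<\infty$, provided $\dim H^q(M,E)<\infty$ and $H^{q+1}(M,E)$ is Hausdorff. Kim [K] derived a splitting theorem from it. Lempert expected a version for the cohesive sheaves of [LP] or the Banach coherent sheaves of [Li1], but left this open. Here we prove such a version. We then treat direct images, the Euler characteristic, and the converse.

Let $X$ be a second countable complex space, possibly singular and nonreduced. An *analytic Fréchet sheaf* on $X$ is an $\mathcal O$-module $\mathcal F$ with Fréchet topologies on the spaces $\mathcal F(U)$ that make restrictions and the multiplications $\mathcal O(U)\times\mathcal F(U)\to\mathcal F(U)$ continuous. Homomorphisms are $\mathcal O$-linear and continuous on sections. We call $\mathcal F$ *locally acyclic* if each point has a neighborhood $N$ such that $H^p(U,\mathcal F)=0$ for all $p\ge1$ and all Stein open $U\subset N$.

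Examples are coherent sheaves, Leiterer's Banach coherent sheaves [Li1], Fréchet bundles over manifolds [Lm1, Theorem 2.4], and separated cohesive sheaves [Lm2, Theorem 3.7 and Definition 4.1]. Separatedness ensures that the spaces of sections are Hausdorff.

**Definition 1.1.** Let $\mathcal E,\mathcal F$ be analytic Fréchet sheaves on $X$.

(a) A homomorphism $k:\mathcal E\to\mathcal F$ is *compact* if every neighborhood $V$ of any point contains a neighborhood $U$ of that point for which $\mathcal E(V)\ni e\mapsto ke|U\in\mathcal F(U)$ is a compact operator.

(b) A homomorphism is a *fredomorphism* if its kernel and cokernel are coherent.

(c) $\mathcal F$ is a *compact perturbation* of $\mathcal E$ if over the members of some open cover there are fredomorphisms $\varphi_U:\mathcal E|U\to\mathcal F|U$ with $\varphi_U-\varphi_V$ compact over $U\cap V$.

For Banach bundles Lempert's condition implies this one, see Section 4. When we speak of bundles, we use the term in his sense.

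**Theorem 1.2.** *Let $X$ be a compact complex space, and $\mathcal E,\mathcal F$ locally acyclic analytic Fréchet sheaves, one of them a compact perturbation of the other. If $\dim H^q(X,\mathcal E)<\infty$ and $H^{q+1}(X,\mathcal E)$ is Hausdorff, then $\dim H^q(X,\mathcal F)<\infty$ and $H^{q+1}(X,\mathcal F)$ is Hausdorff.*

Thus the entire hypothesis is invariant, which [Lm1] does not assert even for bundles. The relative version is the following.

**Theorem 1.3.** *Let $f:X\to Y$ be a proper holomorphic map of complex spaces, and $\mathcal E,\mathcal F$ locally acyclic analytic Fréchet sheaves on $X$, one of them a compact perturbation of the other. If $R^pf_*\mathcal E$ is coherent for all $p\ge q$, then so is $R^pf_*\mathcal F$. More precisely, if the stalks $(R^pf_*\mathcal E)_y$, $p\ge q$, are finitely generated at one point $y$, then the sheaves $R^pf_*\mathcal F$, $p\ge q$, are coherent near $y$.*

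A coherent sheaf is a compact perturbation of $0$. So the case $\mathcal E=0$ is Grauert's theorem, which our proof does not use.

Lempert pointed out that a compact perturbation of bundles determines a class in $K(M)$. It is the index bundle $\operatorname{ind}\varphi$ of the Fredholm family $\varphi=\sum\theta_U\varphi_U$, where $\{\theta_U\}$ is a smooth partition of unity. This class measures the change in the Euler characteristic $\chi=\sum(-1)^q\dim H^q$.

**Theorem 1.4.** *Let $E,F$ be holomorphic Banach bundles over a compact complex manifold $M$, with $F$ a compact perturbation of $E$. If all $H^q(M,E)$ are finite dimensional, then*
$$\chi(M,E)-\chi(M,F)=\int_M\operatorname{ch}(\operatorname{ind}\varphi)\operatorname{td}(M).$$

An example in [Lm1] shows that the Hausdorff assumption cannot be dropped. In fact it cannot be dropped for any Hilbert bundle.

**Theorem 1.5.** *Let $E$ be a holomorphic Hilbert bundle over a compact complex manifold $M$. Then $\dim H^q(M,F)<\infty$ for every Hilbert bundle $F$ that is a compact perturbation of $E$ if and only if $\dim H^q(M,E)<\infty$ and $H^{q+1}(M,E)$ is Hausdorff.*

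The idea of neglecting $\sigma$-compact sets comes from [Lm1]. We turn it into an exact functor, which makes Michael's selection theorem unnecessary. The functor is a variant of a construction of Sadovskii [S] and of Buoni, Harte and Wickstead [BHW]. For their construction the Banach space analog of Lemma 3.2 is known, cf. [EP]. Section 5 borrows from the theory of quasi-coherent sheaves [RR, EP] and from the proofs of Grauert's theorem in [FK, KV, Lv]. Theorem 1.4 rests on theorems of Ambrozie and Atiyah–Singer, and Theorem 1.5 on a theorem of Voiculescu.

## 2. Analytic Fréchet sheaves and their cohomology. Generalities

Continuous linear maps of Fréchet spaces will be called homomorphisms. A subset of a Fréchet space, or a family of its elements, is *small* if it lies in a $\sigma$-compact set.

Through a surjective homomorphism one can lift null sequences to null sequences and compact sets to compact sets, hence small families to small families. One can also lift holomorphic maps defined on a complex manifold $V$. This is because $\mathcal O(V,A)=\mathcal O(V)\hat\otimes A$, and the projective tensor product preserves surjections of Fréchet spaces. Further, every compact set lies in $\{\sum\lambda_na_n:\sum|\lambda_n|\le1\}$ for some null sequence $a_n$. These facts are standard, see e.g. [Tr].

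**Lemma 2.1.** *Let $u:A\to C$ and $v:B\to C$ be homomorphisms of Fréchet spaces, with $uA\subset vB$. If $a$ is a null sequence, a small family, or a holomorphic map with values in $A$, then $ua=vb$ for some $b$ of the same kind in $B$.*

*Proof.* The Fréchet space $\{(a,b):ua=vb\}$ projects onto $A$. ∎

**Lemma 2.2.** *Let $\phi:\mathcal N\to\mathcal G$ be a homomorphism of analytic Fréchet sheaves, surjective on the stalks at $y$. Every neighborhood $U$ of $y$ contains another, $U'$, with $\mathcal G(U)|U'\subset\phi\mathcal N(U')$.*

*Proof.* Let $U_n\subset U$ form a neighborhood basis at $y$. The projections of the Fréchet spaces $\{(g,a)\in\mathcal G(U)\times\mathcal N(U_n):g|U_n=\phi a\}$ cover $\mathcal G(U)$. One of the projections has range of second category, and so is onto by the open mapping theorem. ∎

Let $\mathcal F$ be locally acyclic. A finite family of Stein open sets is *good* if each member lies in a neighborhood $N$ as in the definition of local acyclicity. By Leray's theorem, the alternating Čech complex $C^\bullet(\mathfrak U,\mathcal F)$ of a good cover of $X$ computes $H^\bullet(X,\mathcal F)$. It consists of Fréchet spaces, and we give the cohomology the quotient topology. Thus $H^{q+1}(X,\mathcal F)$ is Hausdorff precisely when $\delta C^q(\mathfrak U,\mathcal F)$ is closed.

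A homomorphism $A^\bullet\to B^\bullet$ of Fréchet complexes that is bijective in cohomology (a quasi-isomorphism) is a homeomorphism in cohomology. Indeed, the map $Z^q(A)\oplus B^{q-1}\to Z^q(B)$ is onto, hence open. So the topology does not depend on the good cover, nor on the use of alternating cochains. For bundles it is the topology of [Lm1], by Corollary 2.6 there.

## 3. Fréchet spaces modulo $\sigma$-compact sets

Fix a set $I$ whose cardinality is at least that of the continuum and of every space of sections of the sheaves under study. For a Fréchet space $A$ define the vector space
$$QA=A^I/\{\text{small families}\}.$$
Then $Q$ is an additive functor. It annihilates compact operators, since their ranges are small.

**Lemma 3.1.** *$Q$ preserves exact complexes and quasi-isomorphisms.*

*Proof.* Let $0\to A\to B\to C\to0$ be exact. Clearly $QB\to QC$ is onto, and $QA\to QB$ is injective because $A$ is closed in $B$. If a family in $B$ has small image in $C$, subtracting a small lift of this image leaves a family in $A$. This gives exactness in the middle. An exact complex decomposes into short exact sequences of Fréchet spaces, and a quasi-isomorphism is a map with exact mapping cone. ∎

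**Lemma 3.2.** *Let $(A^\bullet,d)$ be a complex of Fréchet spaces, $|A^q|\le|I|$. Then $H^q(QA^\bullet)=0$ if and only if $\dim H^q(A^\bullet)<\infty$ and $dA^q$ is closed.*

*Proof.* Assume the latter two conditions, and let $(a_i)$ be a family in $A^q$ with $(da_i)$ small. As $dA^q$ is closed, there is a small family $(b_i)$ with $db_i=da_i$. The $a_i-b_i$ lie in $Z^q$, which is the sum of $dA^{q-1}$ and a finite dimensional, hence small, subspace. So $(a_i)$ is a coboundary in $QA^\bullet$.

Conversely, assume $H^q(QA^\bullet)=0$, and let $K\subset A^{q+1}$ be compact, $0\in K$. A family that exhausts $d^{-1}K$ is a cocycle in $QA^q$. Hence
$$d^{-1}K\subset L+dA^{q-1}\qquad\text{with some $\sigma$-compact }L.\tag{3.1}$$
For $K=\{0\}$ this gives $Z^q=(L\cap Z^q)+dA^{q-1}$. By [Lm1, Lemma 3.2], if the range of a homomorphism and a $\sigma$-compact set add up to the whole space, then the range has finite codimension. Thus $\dim H^q(A^\bullet)<\infty$.

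Now regard $d$ as an injective map on $B=A^q/Z^q$, and suppose its range is not closed. Then there are a continuous seminorm $p$ and $b_n\in B$ with $p(b_n)\ge1$ and $db_n\to0$. The closed absolutely convex hull $K$ of the $db_n$ is compact. The set $C=d^{-1}K\subset B$ is closed and absolutely convex, and by (3.1) it is $\sigma$-compact.

By Baire's theorem there are $c\in C$ and a continuous seminorm $p'\ge p$ such that $\{b\in C:p'(b-c)\le1\}$ is compact. The map $b\mapsto c+(b-c)/(1+p'(c))$ sends $\{b\in C:p'(b)\le1\}$ into this set, so the latter set is compact too. Therefore a subsequence of $b_n/p'(b_n)$ converges. Its limit $b$ satisfies $p'(b)=1$ and $db=0$, contradicting injectivity. ∎

## 4. Compact perturbations of sheaves

First we compare Definition 1.1 with Lempert's. A fiberwise compact homomorphism of Banach bundles is compact by [Lm1, Proposition 4.1]. A fiberwise Fredholm homomorphism is locally a block matrix $E'\oplus E''\to F'\oplus F''$, with $E'',F''$ of finite rank and the block $E'\to F'$ invertible. Row and column operations make it block diagonal, so its kernel and cokernel are coherent.

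For an analytic Fréchet sheaf $\mathcal F$, let $\widetilde{\mathcal F}$ be the sheaf generated by the presheaf $Q\mathcal F:U\mapsto Q(\mathcal F(U))$. Homomorphisms $\phi$ induce maps $\tilde\phi$, and $\tilde\phi=0$ if $\phi$ is compact. In particular $\widetilde{\mathcal O}=0$, since $\mathrm{id}_{\mathcal O}$ is compact by Montel's theorem.

**Proposition 4.1.** *If $\phi:\mathcal N\to\mathcal G$ is onto at $y$ and $\mathcal K=\operatorname{Ker}\phi$, then $0\to\widetilde{\mathcal K}_y\to\widetilde{\mathcal N}_y\to\widetilde{\mathcal G}_y\to0$ is exact.*

*Proof.* Injectivity holds because $\mathcal K(U)$ is closed in $\mathcal N(U)$, and surjectivity follows from Lemma 2.2. Suppose $a_i\in\mathcal N(U)$ and $(\phi a_i)$ is small. By Lemmas 2.2 and 2.1, over a smaller neighborhood there is a small family $(b_i)$ with $\phi b_i=\phi a_i$. Then $a_i-b_i$ are sections of $\mathcal K$. ∎

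Let $\mathcal L$ be a complex of analytic Fréchet sheaves near $y$, with $\mathcal L^p=0$ for $p>t$, and with cohomology sheaves $\mathcal H^p(\mathcal L)$. If $\mathcal H^t(\mathcal L)_y$ is finitely generated, we can *shorten* $\mathcal L$ as follows. Near $y$ choose $s:\mathcal O^r\to\mathcal L^t$ so that
$$(d,s):\mathcal L^{t-1}\oplus\mathcal O^r\to\mathcal L^t$$
is onto at $y$, and let $\mathcal K$ be its kernel. The shortened complex $\mathcal M$ is $\cdots\to\mathcal L^{t-2}\to\mathcal K\to0$, where the map into $\mathcal K$ is $(d,0)$. Then $\mathcal H^p(\mathcal M)=\mathcal H^p(\mathcal L)$ for $p<t-1$, and
$$0\to\mathcal H^{t-1}(\mathcal L)\to\mathcal H^{t-1}(\mathcal M)\to\mathcal O^r\tag{4.1}$$
is exact. By Proposition 4.1 and $\widetilde{\mathcal O}=0$,
$$H^p(\widetilde{\mathcal M}_y)\approx H^p(\widetilde{\mathcal L}_y)\qquad\text{for all }p.\tag{4.2}$$

**Proposition 4.2.** *If $\mathcal H^p(\mathcal L)_y$ is finitely generated for all $p\ge q$, then $H^p(\widetilde{\mathcal L}_y)=0$ for all $p\ge q$.*

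*Proof.* As $\mathcal O_y$ is Noetherian, (4.1) shows that the hypothesis survives shortening. Shorten until $t<q$ and use (4.2). ∎

**Corollary 4.3.** *If $\mathcal F$ is a compact perturbation of $\mathcal E$, then $\widetilde{\mathcal E}\approx\widetilde{\mathcal F}$.*

*Proof.* Proposition 4.2, applied to the two-term complex $\varphi_U$, shows that $\tilde\varphi_U$ is an isomorphism. Since $\varphi_U-\varphi_V$ is compact, these isomorphisms agree on overlaps. ∎

Next let $f:X\to Y$ be proper, $y\in Y$, and $\mathcal F$ locally acyclic. Choose a good family $\mathfrak U$ that covers $f^{-1}(y)$. Shrinking $Y$, we arrange that $\mathfrak U$ covers $X$ and that $Y$ is a closed subspace of a polydisc $W\subset\mathbb C^m$. We regard $f$ as a map to $W$; this affects neither coherence nor finite generation. For open $V\subset W$ write $\mathfrak U|V=\{U\cap f^{-1}V\}_{U\in\mathfrak U}$, and put
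$$\mathcal L^\bullet(V)=C^\bullet(\mathfrak U|V,\mathcal F).\tag{4.3}$$
This is a bounded complex of analytic Fréchet sheaves on $W$. If $V$ is a polydisc, then $\mathfrak U|V$ is good. Hence $\mathcal H^p(\mathcal L)=R^pf_*\mathcal F$.

**Proposition 4.4.** *For the complex (4.3), $(R^pf_*\widetilde{\mathcal F})_y\approx H^p(\widetilde{\mathcal L}_y)$.*

*Proof.* On a paracompact space, the Čech cohomology of a presheaf equals the cohomology of the sheaf it generates [Gd, II.5.10]. So the left side is the direct limit, under refinement, of the Čech groups of $Q\mathcal F$ over all open covers of all sets $f^{-1}V$, $V\ni y$.

As $f$ is proper, a cofinal system consists of the covers $\mathfrak V|V$, where $\mathfrak V$ is a finite family of Stein open sets refining $\mathfrak U$, and $V\ni y$ is a polydisc with $f^{-1}V\subset\bigcup\mathfrak V$. For these covers
$$C^\bullet(\mathfrak U|V,\mathcal F)\to C^\bullet(\mathfrak V|V,\mathcal F)$$
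is a quasi-isomorphism. By Lemma 3.1, and because $Q$ commutes with finite products, it remains one when $\mathcal F$ is replaced by $Q\mathcal F$. Hence the limit equals $\varinjlim_VH^p(Q\mathcal L^\bullet(V))=H^p(\widetilde{\mathcal L}_y)$. ∎

*Proof of Theorem 1.2.* Take $Y$ to be a point. Proposition 4.4 gives $H^q(X,\widetilde{\mathcal F})\approx H^q(QC^\bullet(\mathfrak U,\mathcal F))$. By Lemma 3.2, this group vanishes if and only if $\dim H^q(X,\mathcal F)<\infty$ and $H^{q+1}(X,\mathcal F)$ is Hausdorff. The same holds for $\mathcal E$, and Corollary 4.3 completes the proof. ∎

## 5. Direct images

We need a converse to Proposition 4.2. Polydiscs below may have arbitrary centers. An analytic Fréchet sheaf $\mathcal G$ on a polydisc $W\subset\mathbb C^m$ is *tame* if $H^1(V,\mathcal G)\to H^1(V',\mathcal G)$ is zero for all polydiscs $V'\Subset V\subset W$. The sheaf $\mathcal O$ is tame. So are the terms of (4.3): by the Leray spectral sequence, $H^1(V,\mathcal L^p)$ embeds in $\prod H^1(U_0\cap\dots\cap U_p\cap f^{-1}V,\mathcal F)=0$.

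Let $\mathcal O^A$ be the sheaf of holomorphic maps into a Fréchet space $A$. A homomorphism $u:A\to\mathcal G(U)$ induces a homomorphism $\hat u:\mathcal O^A\to\mathcal G$ over $U$, determined by $\hat u(h\otimes a)=h\,u(a)$. For any homomorphism $\phi:\mathcal N\to\mathcal G$ over $U$,
$$uA\subset\phi\mathcal N(U)\quad\Longrightarrow\quad\hat u\,\mathcal O(V,A)\subset\phi\mathcal N(V)\ \text{ for all open }V\subset U.\tag{5.1}$$
Indeed, let $B=\{(a,n):ua=\phi n\}$, with projection $\beta:B\to\mathcal N(U)$. Any $a\in\mathcal O(V,A)$ lifts to some $b\in\mathcal O(V,B)$, and then $\hat ua=\phi\hat\beta b$.

When $u$ is the identity of $\mathcal G(U)$, we write $\mu_U$ for $\hat u$.

**Lemma 5.1.** *If $\mathcal G$ is tame and $V'\Subset V\subset U\Subset W$ are polydiscs, then $\mathcal G(V)|V'\subset\mu_U\mathcal O(V',\mathcal G(U))$. In particular, $\mu_U$ is an epimorphism.*

*Proof.* Choose polydiscs $V'\Subset V^m\Subset\dots\Subset V^0=V$ and $U=U^m\Subset\dots\Subset U^0=W$. With subscripts denoting factors, put
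$$D^k=U^k_1\times\dots\times U^k_k\times V^k_{k+1}\times\dots\times V^k_m,\qquad J_k=\mu_{D^k}\mathcal O(V',\mathcal G(D^k)).$$
Thus $D^0=V$ and $D^m=U$. It suffices to prove $\mathcal G(D^{k-1})|V'\subset J_k$, for then (5.1) gives $J_{k-1}\subset J_k$.

Let $P$ be $D^{k-1}$ with its $k$th factor replaced by $W_k$, and let $P'=\{z\in P:z_k\notin\overline{V'_k}\}$. Then $P=D^{k-1}\cup P'$ and $D^k\Subset P$. By tameness and the Mayer–Vietoris sequence, every section over $D^{k-1}\cap P'$ can be written on $D^k\cap D^{k-1}\cap P'$ as $a-b$, with $a\in\mathcal G(D^k\cap P')$ and $b\in\mathcal G(D^k\cap D^{k-1})$.

Given $g\in\mathcal G(D^{k-1})$, split in this way
$$\frac{g}{z_k-\zeta}=a_\zeta-b_\zeta,\qquad\zeta\in V'_k.$$
By Lemma 2.1 we can take $a_\zeta,b_\zeta$ holomorphic in $\zeta$. The sections $(z_k-\zeta)a_\zeta$ and $g+(z_k-\zeta)b_\zeta$ patch together to give $G_\zeta\in\mathcal G(D^k)$. This is holomorphic in $\zeta$, since $\mathcal G(D^k)$ embeds as a closed subspace in the product of the two spaces of sections.

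View $G$ as an element of $\mathcal O(V',\mathcal G(D^k))$ that depends on the $k$th variable only. The map $\mu_{V'}$ sends both $z_kb$ and $\zeta b$ to $z_k\mu_{V'}b$. Hence $\mu_{D^k}G=g|V'$. ∎

Combining Lemma 5.1 with (5.1) gives the following. If $\mathcal G$ is tame, $U'\subset U\Subset W$ are polydiscs, and $\phi:\mathcal N\to\mathcal G$ is any homomorphism over $U'$, then
$$\mathcal G(U)|U'\subset\phi\mathcal N(U')\ \Longrightarrow\ \mathcal G(V)|V'\subset\phi\mathcal N(V')\ \text{ for all polydiscs }V'\Subset V\subset U'.\tag{5.2}$$

**Lemma 5.2.** *Let $\phi:\mathcal N\to\mathcal G$ be a homomorphism of tame sheaves, and $y\in W$.*

*(a) If $\phi$ is onto at $y$, then near $y$ it is onto and its kernel is tame.*

*(b) If $\tilde\phi$ is onto at $y$, then $\operatorname{Coker}\phi$ is coherent near $y$.*

*Proof.* Fix a polydisc $U$ with $y\in U\Subset W$.

(a) By Lemma 2.2 the premise of (5.2) holds for some $U'\ni y$. Hence $\phi$ is onto over $U'$. Let $V'\Subset V\Subset V''\subset U'$ be polydiscs, and take a class in $H^1(V'',\operatorname{Ker}\phi)$. Its image in $H^1(V,\mathcal N)$ is zero, so over $V$ it is the coboundary of some $g\in\mathcal G(V)$. By (5.2), $g$ lifts to $\mathcal N$ over $V'$, and so the class vanishes there.

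(b) Apply the hypothesis to a family that exhausts $\mathcal G(U)$. We obtain a polydisc $U'\ni y$ and a $\sigma$-compact $S\subset\mathcal G(U')$ with
$$\mathcal G(U)|U'\subset S+\phi\mathcal N(U').$$
Rescaling the compact pieces of $S$ so that they shrink to $0$, we see that $S$ lies in the span of one compact set. Hence $S\subset u(\ell^1)$, where $u(\lambda)=\sum\lambda_ng_n$ and $g_n\to0$ in $\mathcal G(U')$.

Now (5.2) applies to $(\phi,\hat u):\mathcal N\oplus\mathcal O^{\ell^1}\to\mathcal G$. So this map is onto over $U'$. Moreover, by Lemma 2.1, on a polydisc $V'$ with $y\in V'\Subset U'$ we can write
$$g_n=\phi a_n+\hat uc_n,\qquad a_n\to0\text{ in }\mathcal N(V'),\quad c_n\to0\text{ in }\mathcal O(V',\ell^1).$$
After shrinking $V'$ there is an $r$ with $\|c_n(z)\|\le1/2$ for $n>r$, $z\in V'$. Put
$$C(z)\lambda=\sum_{n>r}\lambda_nc_n(z),\qquad a(\lambda)=\sum_{n>r}\lambda_na_n,\qquad u_0(\lambda)=\sum_{n\le r}\lambda_ng_n.$$
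Then $C$ is a holomorphic family of operators on $\ell^1$ of norm $\le1/2$. The identity $\hat u(1-C)=\hat u_0+\phi\hat a$ holds on the basis vectors of $\ell^1$, hence in general by $\mathcal O$-linearity and continuity. Since $1-C$ is invertible, $\phi$ and $g_1,\dots,g_r$ define an epimorphism $\mathcal N\oplus\mathcal O^r\to\mathcal G$ over $V'$.

Let $\mathcal K$ be its kernel and $\mathcal R\subset\mathcal O^r$ the projection of $\mathcal K$, so that $\operatorname{Coker}\phi\approx\mathcal O^r/\mathcal R$. By (a) and Lemma 5.1, over a small polydisc $D\ni y$ the sheaf $\mathcal R$ is the image of $\hat v$, where $v:\mathcal K(D)\to\mathcal O^r(D)$ is the projection.

The subsheaf $\mathcal R_0\subset\mathcal R$ generated by $v\mathcal K(D)$ is coherent, because directed families of coherent subsheaves of $\mathcal O^r$ are locally stationary [GR]. By Cartan's closure theorem, $\mathcal R_0(V)$ is closed in $\mathcal O^r(V)$ for open $V\subset D$. It contains the images under $\hat v$ of finite tensors, hence the whole range of $\hat v$. So $\mathcal R=\mathcal R_0$ is coherent. ∎

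**Proposition 5.3.** *Let $\mathcal L$ be a bounded complex of tame sheaves. If $H^p(\widetilde{\mathcal L}_y)=0$ for all $p\ge q$, then $\mathcal H^p(\mathcal L)$ is coherent near $y$ for all $p\ge q$.*

*Proof.* Suppose $\mathcal L^p=0$ for $p>t$. We use induction on $t$, the case $t<q$ being trivial. If $t\ge q$, then $\mathcal H^t(\mathcal L)$ is coherent near $y$ by Lemma 5.2(b). So $\mathcal L$ can be shortened to a complex $\mathcal M$, whose terms are tame near $y$ by Lemma 5.2(a). By (4.2) and the inductive hypothesis, $\mathcal H^p(\mathcal M)$ is coherent near $y$ for $p\ge q$. This settles $q\le p<t-1$. If $t-1\ge q$, then (4.1) exhibits $\mathcal H^{t-1}(\mathcal L)$ as the kernel of a map of coherent sheaves. ∎

*Proof of Theorem 1.3.* By Propositions 4.2 and 4.4, $(R^pf_*\widetilde{\mathcal E})_y=0$ for $p\ge q$. By Corollary 4.3 the same is true of $\widetilde{\mathcal F}$. Now apply Propositions 4.4 and 5.3 to the complex (4.3). ∎

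## 6. The Euler characteristic

We shall use Ambrozie's theorem [A]: *if two complexes of finite length on the same Banach spaces have differentials that differ by compact operators, and one has finite dimensional cohomology, then so does the other, and their Euler characteristics agree.*

Let $n=\dim M$. For a smooth Banach bundle $E\to M$ and $0\le q\le n$, let $\Lambda^q(E)$ be the Banach space of $E$-valued $(0,q)$ forms of Hölder class $C^{n-q+3/2}$.

**Lemma 6.1.** *If $E$ is holomorphic, then $(\Lambda^\bullet(E),\bar\partial)$ computes $H^\bullet(M,E)$.*

*Proof.* The corresponding sheaves are fine, so only local exactness for $q\ge1$ is at issue. On $\mathbb C^n$, let $T$ be convolution with the Newton kernel followed by a suitable multiple of $\bar\partial^*$, so that $v=\bar\partial Tv+T\bar\partial v$ for compactly supported $v$.

By the Schauder estimates $T$ locally gains one derivative in the Hölder scale. This remains true for Banach valued forms. Indeed, the scalar estimates hold uniformly after composing with functionals of norm $\le1$, and they make the relevant difference quotients Cauchy in norm.

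If $v$ is closed near $0$ and $\theta$ is a cutoff function equal to $1$ near $0$, then near $0$
$$v=\bar\partial T(\theta v)+T(\bar\partial\theta\wedge v).$$
The last term is smooth and closed there, hence exact by [Lm1, Theorem 2.4]. ∎

The next lemma corrects a quasicomplex to a complex, in the manner of Tarkhanov [Ta].

**Lemma 6.2.** *Let $V\to M$ be a smooth bundle of finite rank, and $D^q:\Lambda^q(V)\to\Lambda^{q+1}(V)$ the operators induced by the $(0,1)$ part of a connection. There is a complex $(\Lambda^\bullet(V),d)$ with all $d^q-D^q$ compact, whose cohomology is finite dimensional and has Euler characteristic $\int_M\operatorname{ch}(V)\operatorname{td}(M)$.*

*Proof.* Fix Hermitian metrics. We construct classical pseudodifferential operators $d^q$ with $d^q-D^q$ of order $0$, starting from $d^n=0$ and $d^{n-1}=D^{n-1}$.

Suppose $d^{q+1}d^q=0$. The Laplacian $d^qd^{q*}+d^{q+1*}d^{q+1}$ has the principal symbol of the Dolbeault Laplacian, so it is elliptic. Its Green operator $G$ has order $-2$, and $d^qd^{q*}Gd^q=d^q$. Put
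$$d^{q-1}=D^{q-1}-d^{q*}Gd^qD^{q-1}.$$
Then $d^qd^{q-1}=0$. As $d^qD^{q-1}$ has order $\le1$, the correction has order $\le0$.

Operators of order $k$ map $C^{s+k}$ to $C^s$ when $s$ and $s+k$ are positive nonintegers [Ty, Chapter 13]. Hence $d^q-D^q:\Lambda^q\to\Lambda^{q+1}$ is compact. For the same reason $d^*G$ is a homotopy on $\Lambda^\bullet(V)$ between the identity and the harmonic projection. So the Euler characteristic is the index of $d+d^*$ from even to odd forms. This operator has the Dolbeault symbol twisted by $V$, and its index is $\int_M\operatorname{ch}(V)\operatorname{td}(M)$ by the Atiyah–Singer theorem [AS]. ∎

*Proof of Theorem 1.4.* The groups $H^q(M,F)$ are finite dimensional by Theorem 1.2. As $M$ is compact, there are a trivial bundle $V_0$ of finite rank and a smooth homomorphism $s:V_0\to F$ such that $(\varphi,s):E\oplus V_0\to F$ is onto. Its kernel $V_1$ is a smooth bundle of finite rank, and by definition $\operatorname{ind}\varphi=[V_1]-[V_0]$. Together with a smooth projection onto $V_1$, the map $(\varphi,s)$ gives a smooth isomorphism
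$$\Phi:E\oplus V_0\to F\oplus V_1.$$

Take $D$ and $d$ for $V_1$ as in Lemma 6.2. The operator $(\bar\partial\oplus D)\Phi-\Phi\bar\partial$ is exterior multiplication by a smooth operator valued $(0,1)$ form $\alpha$. The values of $\alpha$ are compact. Indeed, on a member $U'$ of the cover its $E\to F$ entry is $\sum_U\bar\partial\theta_U\,(\varphi_U-\varphi_{U'})$, and the other entries have finite rank.

Let $v$ range over a bounded set in $\Lambda^q$. The forms $\alpha\wedge v$ are bounded in $C^{n-q+3/2}$. Since the derivatives of $\alpha$ are also compact, at each point the derivatives of $\alpha\wedge v$ of order $\le n-q+1$ stay in a compact set. By the Arzelà–Ascoli theorem these forms are relatively compact in $C^{n-q+1}$, hence in $\Lambda^{q+1}$.

Thus $\bar\partial$ and $\Phi^{-1}(\bar\partial\oplus d)\Phi$ differ by compact operators on $\Lambda^\bullet(E\oplus V_0)$. Ambrozie's theorem and the two lemmas give
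$$\chi(M,E)+\chi(M,V_0)=\chi(M,F)+\int_M\operatorname{ch}(V_1)\operatorname{td}(M).$$
Since $\chi(M,V_0)=\int_M\operatorname{ch}(V_0)\operatorname{td}(M)$, this is the formula claimed. ∎

## 7. Necessity of the hypotheses

Voiculescu's theorem [V] says the following. *Let $\mathcal A$ be a separable unital $C^*$-algebra of operators on a separable, infinite dimensional Hilbert space $H$. Let $\rho$ be a unital representation of $\mathcal A$ on a separable Hilbert space $H_\rho$ that annihilates the compact operators in $\mathcal A$. Then there is a unitary $u:H\to H\oplus H_\rho$ with $ua-(a\oplus\rho(a))u$ compact for all $a\in\mathcal A$.*

*Proof of Theorem 1.5.* Sufficiency is Lempert's theorem. As $E$ is a compact perturbation of itself, it remains to assume that $H^{q+1}(M,E)$ is not Hausdorff, and to construct $F$ with $\dim H^q(M,F)=\infty$. We may take $M$ connected.

Choose finite Stein covers $\mathfrak U=\{U_i\}$ and $\mathfrak V=\{V_i\}$ with $U_i\Subset V_i$ and $E|V_i$ trivial, with fiber $H$. The values of the transition functions $g_{ij}$ generate a separable unital $C^*$-algebra $\mathcal A$. Each unital representation $\rho$ of $\mathcal A$ defines a bundle $E_\rho$ with transition functions $\rho(g_{ij})$.

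There is a sequence of cochains whose coboundaries converge to a cocycle that is not a coboundary. The values of these cochains lie in a separable subspace that reduces $\mathcal A$. Passing to the corresponding direct summand of $E$, we may assume that $H$ is separable. It is infinite dimensional by the Cartan–Serre theorem.

First we claim that for $x_n\in C^q(\mathfrak V,E)$ with $\delta x_n\to0$,
$$x_n|\mathfrak U\to0\ \bmod Z^q(\mathfrak U,E)\quad\Longrightarrow\quad x_n\to0\ \bmod Z^q(\mathfrak V,E).\tag{7.1}$$
Refinement is injective in cohomology. Hence $(x',z)\mapsto(x'|\mathfrak U+z,\delta x')$ maps $C^q(\mathfrak V,E)\oplus Z^q(\mathfrak U,E)$ onto the Fréchet space
$$\{(x,w)\in C^q(\mathfrak U,E)\oplus Z^{q+1}(\mathfrak V,E):\delta x=w|\mathfrak U\}.$$
Lifting a null sequence $(x_n|\mathfrak U-z_n,\delta x_n)$ gives $x_n'\to0$ with $\delta x'_n=\delta x_n$. This proves (7.1).

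As $\delta C^q(\mathfrak V,E)$ is not closed, there are $x_n$ with $\delta x_n\to0$ such that no subsequence tends to $0$ mod $Z^q(\mathfrak V,E)$. Let $\|x\|$ be the sup norm of $x|\mathfrak U$, a continuous seminorm on $C^q(\mathfrak V,E)$. Let $t_n$ be the distance from $x_n$ to $Z^q(\mathfrak V,E)$ in this seminorm. By (7.1), $\liminf t_n>0$. Subtracting cocycles and dividing by $t_n$, we arrange that $t_n=1$ and $\|x_n\|\le2$, while still $\delta x_n\to0$. By (7.1) again,
$$\text{no subsequence of }x_n|\mathfrak U\text{ tends to }0\ \bmod Z^q(\mathfrak U,E).\tag{7.2}$$

Fix a free ultrafilter $\omega$ on $\mathbb N$. The algebra $\mathcal A$ acts on the Hilbert space $H^\omega=\ell^\infty(H)/\{(h_n):\lim_\omega\|h_n\|=0\}$. This space splits into reducing subspaces $H\oplus H'$, where $H$ comes from the constant sequences and $H'$ from those that tend weakly to $0$ along $\omega$. Compact operators annihilate $H'$.

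The bounded sequence $x_n|\mathfrak U$ defines a holomorphic $H^\omega$-valued cocycle $z\oplus x'$, with $z\in Z^q(\mathfrak U,E)$. We claim that $x'$ is not a coboundary. Suppose $x'=\delta y$, with $y=0$ if $q=0$. Lifting $y$ holomorphically to $\ell^\infty(H)$ gives a locally uniformly bounded sequence $y_n\in C^{q-1}(\mathfrak U,E)$. Then $x_n|\mathfrak U-z-\delta y_n\to0$ pointwise along $\omega$, and by equicontinuity also locally uniformly. So a subsequence tends to $0$, contrary to (7.2).

Let $\sigma$ be the representation of $\mathcal A$ on a separable reducing subspace of $H'$ that contains the values of $x'$. Then $H^q(M,E_\sigma)\ne0$. Put $\rho=\sigma\oplus\sigma\oplus\cdots$ and $F=E\oplus E_\rho$. Any finite number of copies of $E_\sigma$ split off $F$, so $\dim H^q(M,F)=\infty$.

Finally, Voiculescu's unitary $u$, read in the trivializations over $V_i$, defines isomorphisms $\varphi_i:E|V_i\to F|V_i$. The differences $\varphi_i-\varphi_j$ are represented by $u-(g_{ij}\oplus\rho(g_{ij}))\,u\,g_{ij}^{-1}$, and so are fiberwise compact. ∎

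We close with two examples. Let $A,B$ be Fréchet spaces and $k(w):A\to B$, $w\in\mathbb C$, homomorphisms such that $(w,a)\mapsto k(w)a$ is holomorphic. Define $E_k\to\mathbb P_1$ by identifying $(a,b)$ in the chart $w\ne\infty$ with $(a,\,w^2b+wk(w)a)$ in the chart $w\ne0$. Write cocycles $(\alpha,\beta)$ on $\mathbb C\setminus\{0\}$ in the second chart. Laurent expansion shows that $(\alpha,\beta)$ is a coboundary exactly when the coefficient of $w$ in $\beta$ lies in $k(0)A$. Together with Liouville's theorem this gives topological isomorphisms
$$H^0(\mathbb P_1,E_k)\approx\operatorname{Ker}k(0),\qquad H^1(\mathbb P_1,E_k)\approx B/k(0)A.\tag{7.3}$$

The first example shows that for Fréchet bundles, compactness in Definition 1.1 cannot be weakened to fiberwise compactness. By Runge's theorem there are polynomials $h_j$ with $h_j(0)=j$ and $|h_j|\le1$ on
$$\{1/j\le|w|\le j,\ 0\le\arg w\le2\pi-1/j\}.$$
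Let $A=\mathcal O(\mathbb C)$, $B=\mathbb C^{\mathbb N}$, and $k(w)a=(a(h_j(w)))_j$. For $w\ne0$ the sequence $h_j(w)$ is bounded, so $k(w)$ is compact. Thus the identity maps in the two charts are local isomorphisms $E_k\to E_0$ with fiberwise compact difference. But $k(0)$ is onto, so $H^1(\mathbb P_1,E_k)=H^2(\mathbb P_1,E_k)=0$, while $H^1(\mathbb P_1,E_0)\approx B$ is infinite dimensional.

The second example shows that Theorem 1.3, unlike Theorem 1.2, cannot make do with coherence in degree $q$ and a Hausdorff condition in degree $q+1$. Let $A=B=\ell^2(\mathbb Z)$ and $Te_n=e_{n-1}$. Let $T'$ agree with $T$ on the basis, except that $T'e_0=0$. Taking $k=z-T$ and $k=z-T'$, with a parameter $z\in\mathbb C$, we get Hilbert bundles $E,F$ over $\mathbb P_1\times\mathbb C$ that are compact perturbations of one another. Let $f$ be the projection to $\mathbb C$.

For open $U\subset\mathbb C$ and $g\in\mathcal O(U,\ell^2)$ we have $\bigl|1-|z|\bigr|\,\|g(z)\|\le\|(z-T)g(z)\|$. Since $\log\|g\|$ is subharmonic and $\log\bigl|1-|z|\bigr|$ is locally integrable, $z-T$ is a topological embedding of $\mathcal O(U,\ell^2)$ in itself. By (7.3), $f_*E=0$ and $H^1(f^{-1}U,E)$ is Hausdorff for every $U$. On the other hand, $f_*F$ has the section $\sum_{n\ge0}z^ne_n$ over $|z|<1$, and its stalks vanish for $|z|\ge1$. Its support is not closed, so it is not coherent.

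We do not know whether Theorem 1.5 holds for all Banach bundles, and we have not extended Theorem 1.4 to sheaves.

## References

[A] C.-G. Ambrozie, *The Euler characteristic is stable under compact perturbations*, Proc. Amer. Math. Soc. 124 (1996), 2041–2050.

[AS] M. F. Atiyah, I. M. Singer, *The index of elliptic operators III*, Ann. of Math. 87 (1968), 546–604.

[BHW] J. Buoni, R. Harte, T. Wickstead, *Upper and lower Fredholm spectra*, Proc. Amer. Math. Soc. 66 (1977), 309–314.

[CS] H. Cartan, J.-P. Serre, *Un théorème de finitude concernant les variétés analytiques compactes*, C. R. Acad. Sci. Paris 237 (1953), 128–130.

[EP] J. Eschmeier, M. Putinar, *Spectral Decompositions and Analytic Sheaves*, Oxford, 1996.

[FK] O. Forster, K. Knorr, *Ein Beweis des Grauertschen Bildgarbensatzes nach Ideen von B. Malgrange*, Manuscripta Math. 5 (1971), 19–44.

[Gd] R. Godement, *Topologie algébrique et théorie des faisceaux*, Hermann, 1958.

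[Go] I. Gohberg, *The factorization problem for operator functions*, Izv. Akad. Nauk SSSR Ser. Mat. 28 (1964), 1055–1082.

[Gr] H. Grauert, *Ein Theorem der analytischen Garbentheorie und die Modulräume komplexer Strukturen*, Publ. Math. IHÉS 5 (1960).

[GR] H. Grauert, R. Remmert, *Coherent Analytic Sheaves*, Springer, 1984.

[K] J. Kim, *A splitting theorem for holomorphic Banach bundles*, arXiv:0805.1953.

[KV] R. Kiehl, J.-L. Verdier, *Ein einfacher Beweis des Kohärenzsatzes von Grauert*, Math. Ann. 195 (1971), 24–50.

[Li1] J. Leiterer, *Banach coherent analytic Fréchet sheaves*, Math. Nachr. 85 (1978), 91–109.

[Li2] J. Leiterer, *A finiteness theorem for holomorphic Banach bundles*, Ann. Sc. Norm. Super. Pisa (5) 6 (2007), 15–37.

[Lm1] L. Lempert, *On the cohomology groups of holomorphic Banach bundles*, arXiv:0810.5429.

[Lm2] L. Lempert, *Analytic cohomology groups of infinite dimensional complex manifolds*, arXiv:1312.7327.

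[LP] L. Lempert, I. Patyi, *Analytic sheaves in Banach spaces*, Ann. Sci. École Norm. Sup. (4) 40 (2007), 453–486.

[Lv] R. Levy, *A new proof of the Grauert direct image theorem*, Proc. Amer. Math. Soc. 99 (1987), 535–542.

[RR] J.-P. Ramis, G. Ruget, *Résidus et dualité*, Invent. Math. 26 (1974), 89–131.

[S] B. N. Sadovskii, *Limit-compact and condensing operators*, Russian Math. Surveys 27 (1972), 85–155.

[Ta] N. Tarkhanov, *Euler characteristic of Fredholm quasicomplexes*, Funct. Anal. Appl. 41 (2007), 318–322.

[Tr] F. Trèves, *Topological Vector Spaces, Distributions and Kernels*, Academic Press, 1967.

[Ty] M. E. Taylor, *Partial Differential Equations III*, Springer, 1996.

[V] D. Voiculescu, *A non-commutative Weyl–von Neumann theorem*, Rev. Roumaine Math. Pures Appl. 21 (1976), 97–113.
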